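\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\hV}{\widehat V}
\newcommand{\eps}{\varepsilon}
\newcommand{\rc}{\rho_{\rm c}}
\newcommand{\mc}{\mu_{\rm c}}
\newcommand{\n}{{\rm n}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}

\title{The Bogoliubov free energy functional with integrable interactions\\[4pt]
\large Existence of minimizers and a sharp phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

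\begin{document}
\maketitle

\begin{abstract}
We prove that the three-dimensional Bogoliubov free energy functional has minimizers at every positive temperature for every non-negative, radial, integrable potential. At zero temperature the same holds if the potential has a finite first moment or is of positive type, and no lower moment suffices. We show that the normal and condensed phases are separated by a single continuous curve $\mu=\mc(T)$, and that the transition is of first order all along it. For bounded potentials of positive type and weak coupling the curve is strictly increasing, so that there is exactly one critical temperature at every density.
\end{abstract}

\tableofcontents

\section{Introduction}

Bogoliubov's theory of the interacting Bose gas \cite{Bog} replaces the Hamiltonian by a quadratic one. Critchley and Solomon \cite{CS} proposed to restrict the states instead, and to minimize the free energy per volume over translation-invariant quasi-free states with a coherent condensate. The mathematical theory of this model was developed by Napi\'orkowski, Reuvers and Solovej \cite{NRS1,NRS2}. We return to its two basic questions: for which interactions do equilibrium states exist, and what is the phase diagram?

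Throughout, $dp$ stands for $(2\pi)^{-3}d^3p$, and $\hV(p)=\int V(x)e^{-ip\cdot x}dx$. The model has three variables: a momentum distribution $\gamma$, a real pairing function $\alpha$ and a condensate density $\rho_0$. They range over
\[
\cD=\{(\gamma,\alpha,\rho_0)\ |\ \gamma\in L^1(\R^3,(1+p^2)dp),\ \gamma\geq0,\ \alpha^2\leq\gamma(1+\gamma),\ \rho_0\geq0\}.
\]
Let $g=\check\gamma=\int e^{ip\cdot x}\gamma\,dp$ and $a=\check\alpha$, and put $\rho_\gamma=\int\gamma$ and $\rho=\rho_0+\rho_\gamma$. At temperature $T\geq0$ and chemical potential $\mu\in\R$, the \emph{Bogoliubov free energy functional} is
\begin{equation}\label{F}
\cF(\gamma,\alpha,\rho_0)=\int p^2\gamma\,dp-\mu\rho-TS(\gamma,\alpha)+\frac12\int V\left[\rho^2+|g|^2+|a|^2+2\rho_0\re(g+a)\right]dx,
\end{equation}
where $S=\int s(\gamma,\alpha)dp$ and
\[
s(\gamma,\alpha)=(\beta+\tfrac12)\ln(\beta+\tfrac12)-(\beta-\tfrac12)\ln(\beta-\tfrac12),\qquad\beta=\sqrt{(\gamma+\tfrac12)^2-\alpha^2}.
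\]
For the potentials of \cite{NRS1}, Plancherel's formula turns \eqref{F} into the expression used there. The form \eqref{F} makes sense in $(-\infty,\infty]$ for every $V\geq0$, because $|g|\leq\rho_\gamma$ gives
\begin{equation}\label{pair}
\rho^2+|g|^2+|a|^2+2\rho_0\re(g+a)\geq\rho_\gamma^2+|\rho_0+a|^2 .
\end{equation}
The grand canonical and canonical problems are
\begin{equation}\label{problems}
F(T,\mu)=\inf_{\cD}\cF,\qquad F^{\rm can}(T,\rho)=\inf_{\cD,\ \rho_0+\rho_\gamma=\rho}(\cF+\mu\rho).
\end{equation}
We call a minimizer \emph{condensed} if $\rho_0>0$ and \emph{normal} if $\rho_0=0$.

In \cite{NRS1}, minimizers were shown to exist at $T>0$ for radial $V\geq0$ with $0\leq\hV\in C^1\cap L^1\cap L^\infty$ and $\nabla\hV\in L^2\cap L^\infty$. At $T=0$, three bounded derivatives of $\hV$ were required. The extension to more singular potentials was posed there as a problem. For the grand canonical problem at $T=0$, Oldenburg \cite{Old} removed the smoothness and the radial symmetry, keeping $V,\hV\geq0$ and $V,\hV\in L^1$. We know of no improvement at $T>0$. All these potentials are bounded, continuous and of positive type, which excludes both the soft sphere and the Yukawa potential.

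The phase diagram of \cite{NRS1} has a condensed region at low temperature and a normal region at high temperature. Between them lies an undetermined region, in which several transitions could take place. In the dilute limit, \cite{NRS2} confines this region to an asymptotically narrow window and finds a first-order transition. The lattice version of the model, studied by Mokrza\'nski and Napi\'orkowski \cite{MN}, also has an undetermined region, and a single critical temperature is conjectured there.

We settle the existence problem at $T>0$ for radial repulsive potentials, and find the sharp moment condition at $T=0$. We also show that the undetermined region is a curve, with no assumption of diluteness or weak coupling.

\section{Main results and sketch of proof}

Our standing assumption is
\begin{equation}\label{V}
V\in L^1(\R^3)\text{ is radial},\qquad V\geq0,\qquad V\not\equiv0.
\end{equation}
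Integrability cannot be dropped: if $\int V=\infty$, then \eqref{pair} shows that only the vacuum has finite free energy.

\subsection{Existence of minimizers}

\begin{theorem}[Existence for $T>0$]\label{thm:pos}
Assume \eqref{V} and let $T>0$. Both problems in \eqref{problems} have minimizers, for all $\mu\in\R$ and all $\rho\geq0$. Every minimizer is radial, and it has $\rho_0=0$ if and only if $\alpha\equiv0$.
\end{theorem}

The corresponding statement at $T=0$ is false.

\begin{theorem}[Existence and non-existence for $T=0$]\label{thm:zero}
Let $T=0$.
\begin{enumerate}
\item Assume \eqref{V}, and that $\int|x|V(x)dx<\infty$ or $\hV\geq0$. Then both problems in \eqref{problems} have minimizers, for all $\mu\in\R$ and all $\rho\geq0$.
\item For every $0\leq\tau<1$ there is a smooth, bounded $V$ satisfying \eqref{V} and $\int|x|^\tau V(x)dx<\infty$ such that there is no canonical minimizer for any sufficiently large $\rho$, and no grand canonical minimizer for any sufficiently large $\mu$.
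\end{enumerate}
\end{theorem}

\begin{remark}
When $\hV\geq0$, the proof of part 1 uses only that $V$ is even. It therefore gives the theorem of \cite{Old} without the hypothesis $\hV\in L^1$.
\end{remark}

\subsection{The phase diagram}

\begin{theorem}[A single first-order transition line]\label{thm:diagram}
Assume \eqref{V}. There are continuous functions $\rc,\mc:(0,\infty)\to(0,\infty)$, tending to $0$ as $T\to0$ and to $\infty$ as $T\to\infty$, such that the following holds for every $T>0$.
\begin{enumerate}
\item For $\rho<\rc(T)$ the canonical minimizer is unique and normal. For $\rho>\rc(T)$ all canonical minimizers are condensed. At $\rho=\rc(T)$ both kinds occur.
\item The same is true for the grand canonical problem, with $\mu$ and $\mc(T)$ in place of $\rho$ and $\rc(T)$.
\item For any choice of minimizers, $\rho_0$ is strictly increasing in $\rho\geq\rc(T)$, respectively in $\mu\geq\mc(T)$.
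\item At $\mu=\mc(T)$ the normal minimizer has density $<\rc(T)$, and every condensed minimizer has density $>\rc(T)$.
\end{enumerate}
In particular, $\rho_0$ jumps at the transition in both ensembles, and $F(T,\cdot)$ is not differentiable at $\mc(T)$.
\end{theorem}

\subsection{The critical temperature}

By Theorem \ref{thm:diagram}, every isotherm crosses the phase boundary exactly once. To draw the same conclusion when $T$ varies, one needs the boundary to be monotone.

\begin{theorem}[Uniqueness of the critical temperature]\label{thm:Tc}
Assume \eqref{V}.
\begin{enumerate}
\item The functions $\rc$ and $\mc$ are strictly increasing for small $T$.
\item If $0\leq\hV\in L^1$, they are also strictly increasing for large $T$.
\item If $0\leq\hV\in L^1$ and $V$ is replaced by $\kappa V$ with $0<\kappa\leq\kappa_0(V)$, they are strictly increasing on all of $(0,\infty)$.
\end{enumerate}
Consequently there is exactly one critical temperature for all small $\rho,\mu>0$ in case 1, for all large $\rho,\mu$ in case 2, and for all $\rho,\mu>0$ in case 3.
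\end{theorem}

\begin{remark}
We expect $\rc$ and $\mc$ to be strictly increasing for every $V$ satisfying \eqref{V}, but we have not proved this. Outside the cases above, we do not exclude that a line of constant $\mu$ or $\rho$ meets the phase boundary more than once.
\end{remark}

\subsection{Sketch of proofs and set-up of the paper}

Section \ref{sec:prelim} collects elementary facts. As in \cite{NRS1}, we rely on convexity in $(\gamma,\alpha)$ and introduce a Lagrange multiplier. Unlike \cite{NRS1,Old,MN}, we use no cut-off. In Section \ref{sec:pos} we show that every minimizing sequence also minimizes an explicit linearized functional with coefficients $A(p)$ and $B(p)$. Existence then follows from the gap inequality $A>|B|$. At $p\neq0$ this holds because the Fourier transform of a radial $L^1$ function on $\R^3$ is $C^1$ away from the origin. The delicate case is $p=0$ in the absence of a condensate. The gap there is also what makes the transition discontinuous. That such variational theories have a gap in the condensed phase has been known in physics since \cite{GA}.

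Section \ref{sec:zero} treats $T=0$. The counterexample is built from a Weierstrass function, which allows mass to concentrate on a sphere in momentum space. Section \ref{sec:diagram} proves Theorem \ref{thm:diagram}. Its starting point is that, once the direct term is removed, the functional is convex in $(\gamma,\alpha)$ and affine in $\rho_0$. Section \ref{sec:Tc} proves Theorem \ref{thm:Tc} by comparing the entropies of the coexisting phases.

\section{Preliminaries}\label{sec:prelim}

In the proofs we write $r=\rho_0$, $\omega=(\gamma,\alpha)$, $\lambda=\int\gamma$, $K=\int p^2\gamma$, and
\[
\ip fh=\re\int V\bar fh\,dx,\qquad\|f\|^2=\ip ff,\qquad V_0=\hV(0)=\|1\|^2 .
\]
A pair $\omega$ as in $\cD$ with $\|a\|<\infty$ is called a \emph{state}. Other pairs have infinite free energy. Quantities belonging to $\omega'$ or $\omega_j$ carry the same prime or index. Define
\[
\cE(\omega,r)=K-TS+\tfrac12\|g\|^2+\tfrac12\|a\|^2+rL,\qquad L=\ip1{g+a},
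\]
and $e(T,\rho)=\inf\{\cE(\omega,r)\ |\ r+\lambda=\rho\}$. Then $F^{\rm can}=e+\frac12V_0\rho^2$. The function $s$ is strictly concave, and decreasing in $|\alpha|$. Hence $\cE$ is convex in $\omega$, strictly so if $T>0$.

With $\sinc t=\sin t/t$ we have $\sinc\geq-\frac14$, $|\sinc' t|\leq C\min(t,1/t)$ and $|\sinc''t|\leq C/t$ for $t>0$. A radial $f\in L^1(\R^3)$ has $\widehat f(k)=\int f(x)\sinc(k|x|)dx$, where $k=|p|$. Therefore $\widehat f$ is $C^1$ for $k>0$, and
\begin{equation}\label{radial}
|\widehat f\,'(k)|\leq\frac Ck\int|f|,\qquad|\widehat f\,''(k)|\leq\frac Ck\int|x||f| .
\end{equation}

We will often minimize $\ell_{A,B}(\gamma,\alpha)=A\gamma+B\alpha-Ts(\gamma,\alpha)$ over the numbers $\gamma\geq0$, $\alpha^2\leq\gamma(1+\gamma)$. If $A>|B|$, put $E=\sqrt{A^2-B^2}$. The function $\ell_{A,B}$ is then coercive, and a direct computation gives its unique minimizer and its minimum:
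\begin{equation}\label{star}
\gamma_*+\frac12=\frac A{2E}\coth\frac E{2T},\qquad\alpha_*=-\frac B{2E}\coth\frac E{2T},\qquad\ell_*(A,B)=\frac{E-A}2+T\ln(1-e^{-E/T}),
\end{equation}
with the obvious meaning at $T=0$. If $A=|B|$, the infimum $\ell_*$ is $-\infty$ for $T>0$ and $-A/2$ for $T=0$. If $A<|B|$, it is $-\infty$. For $T>0$ we note that
\begin{equation}\label{lower}
\gamma_*\geq\frac1{e^{A/T}-1},\qquad\gamma_*+\frac12\geq\frac T2\Big(\frac1{A+B}+\frac1{A-B}\Big).
\end{equation}

Taking $B=0$ in \eqref{star} gives $TS\leq\frac12K+CT^{5/2}$ and $0\leq s\leq p^2\gamma-\ln(1-e^{-p^2})$. Thus $K$, $S$, $\|a\|$ and $L$ stay bounded whenever $T$, $r+\lambda$ and $\cE$ are bounded above. Also, $S_j\to S$ if $\omega_j\to\omega$ almost everywhere and $\gamma_j\to\gamma$ in $L^1((1+p^2)dp)$. Since $|\alpha|\leq\gamma+\sqrt\gamma$, we can split
\begin{equation}\label{split}
\alpha=\alpha^{(1)}+\alpha^{(2)},\qquad|\alpha^{(1)}|\leq\gamma,\qquad|\alpha^{(2)}|\leq\sqrt\gamma .
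\end{equation}

\begin{lemma}\label{lem:e}
For $\rho>0$ we have $e(T,\rho)\leq e(0,\rho)<0$, and $e(0,\rho)\to-\infty$ as $\rho\to\infty$. The function $e$ is continuous on $[0,\infty)^2$, and $F^{\rm can}(T,\rho)\geq c\rho^2-C(1+T^{5/2})$.
\end{lemma}

\begin{proof}
Take a bounded, compactly supported $\varphi$ with $\int\hV\varphi>0$, and let $\omega=(t^2\varphi^2,-t\varphi)$. At $T=0$ we get $\cE(\omega,\rho-\lambda)=-t\rho\int\hV\varphi+O(t^2)$. Moreover $L<0$ for small $t>0$. This proves the first two claims.

An approximate minimizer at $(T,\rho)$ can be used at $(T',\rho')$, by enlarging $r$ if $\rho'>\rho$ and by multiplying $(\omega,r)$ by $\rho'/\rho$ if $\rho'<\rho$. Since $S(t\omega)\geq tS(\omega)$ for $t\leq1$, this shows that $e$ is locally Lipschitz for $\rho>0$. Continuity at $\rho=0$ follows from
\[
0\geq e\geq-\theta\rho-V_0\rho^2+T\int\ln(1-e^{-(p^2+\theta)/T})dp\qquad\text{for all }\theta>0 .
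\]

Finally, choose a set $U$ of finite positive measure on which $V$ is bounded away from zero. By \eqref{split}, $\|a\|_{L^2(U)}\leq C(\lambda+\sqrt\lambda)$, so that
\begin{equation}\label{rbound}
r\leq C(\|r+a\|+\lambda+1).
\end{equation}
Together with \eqref{pair}, this gives the lower bound on $F^{\rm can}$.
\end{proof}

It follows that $F^{\rm can}(T,\rho)-\mu\rho$ attains its minimum in $\rho$. We call the points where it does so the \emph{minimizing densities}. They are locally bounded in $(T,\mu)$, non-decreasing in $\mu$, and tend to infinity with $\mu$. A limit of minimizing densities is minimizing for the limiting $(T,\mu)$. The grand canonical minimizers are exactly the canonical minimizers at minimizing densities. It is therefore enough to study existence in the canonical problem with $\rho>0$.

\begin{lemma}\label{lem:approx}
For every state $\omega$ there are states $\omega_j$ with $\alpha_j\in L^1$ such that $\gamma_j\to\gamma$ in $L^1((1+p^2)dp)$, $\alpha_j-\alpha\to0$ in $L^2$, $\|a_j-a\|\to0$ and $S_j\to S$.
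\end{lemma}

\begin{proof}
The function $b=\check\alpha^{(2)}$ from \eqref{split} lies in $H^1\cap L^2(Vdx)$. Truncating, cutting off and mollifying, we find $b_j\in C_c^\infty$ converging to $b$ in both norms. After symmetrizing, we may assume that $\widehat b_j$ is real. Put
\[
\alpha_j=\alpha^{(1)}+\widehat b_j,\qquad\gamma_j=\big(\sqrt\gamma+|\widehat b_j-\alpha^{(2)}|\big)^2.
\]
Then $|\alpha_j|\leq\sqrt{\gamma_j}\sqrt{1+\gamma}\leq\sqrt{\gamma_j(1+\gamma_j)}$, and $\sqrt{\gamma_j}\to\sqrt\gamma$ in $L^2((1+p^2)dp)$. All claims follow along a subsequence.
\end{proof}

\section{Existence of minimizers for $T>0$}\label{sec:pos}

\subsection{Linearization}

In this subsection and the next, $T=0$ is allowed. Fix $\rho>0$ and write $e=e(T,\rho)$. We call $(\omega_j,r_j)$ \emph{minimizing} if $r_j+\lambda_j\to\rho$ and $\cE(\omega_j,r_j)\to e$. Passing to a subsequence, we assume that $r_j,\lambda_j,K_j,L_j$ converge to limits $r,\lambda,K,L$. Then also $\cE(\omega_j,r)\to e$.

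\begin{lemma}\label{lem:mult}
There is an $m\in\R$ such that $(\omega_j)$ is a minimizing sequence, among all states, for
\[
\Phi(\omega')=\cE(\omega',r)+m\lambda' .
\]
If $r>0$, one can take $m=-L$.
\end{lemma}

\begin{proof}
Let $r>0$ and let $\omega'$ be a state. For small $t>0$, use $(1-t)\omega_j+t\omega'$ as a trial state, with the condensate density chosen so that the total density is $\rho$. Convexity gives, as $j\to\infty$,
\[
e\leq(1-t)e+t\cE(\omega',r)-t(\lambda'-\lambda)(L+O(t)).
\]
Hence $\cE(\omega',r)-L\lambda'\geq e-L\lambda$, as claimed.

If $r=0$, consider the infimum of $\cE(\cdot,0)$ over states of given mass. It is a finite convex function of the mass, so it is continuous at $\rho$ and equals $e$ there. Let $-m$ be a subgradient at $\rho$.
\end{proof}

\begin{proposition}\label{prop:lin}
The functions $g_j$ and $a_j$ converge in $L^2(Vdx)$ to real radial functions $g$ and $a$. Define the continuous functions
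\begin{equation}\label{AB}
A=p^2+m+\widehat{V(r+g)},\qquad B=\widehat{V(r+a)}.
\end{equation}
Then $A\geq|B|$ and $\ell_*(A,B)\in L^1$. For every state $\omega'$ with $\alpha'\in L^1$,
\begin{equation}\label{identity}
\Phi(\omega')-\inf\Phi=D(\omega')+\tfrac12\|g'-g\|^2+\tfrac12\|a'-a\|^2,
\end{equation}
where $D(\omega')=\int[\ell_{A,B}(\gamma',\alpha')-\ell_*(A,B)]dp\geq0$. Moreover,
\begin{equation}\label{asign}
\ip{r+a}a\leq0 .
\end{equation}
If $r=0$, then $a=0$ and $B=0$, and \eqref{identity} holds for all states.
\end{proposition}

\begin{proof}
For $0<t<1$,
\begin{equation}\label{uc}
\inf\Phi\leq(1-t)\Phi(\omega_j)+t\Phi(\omega')-\tfrac12t(1-t)\left(\|g'-g_j\|^2+\|a'-a_j\|^2\right).
\end{equation}
Hence $g_j$ and $a_j$ are Cauchy sequences, and their limits are the same for all minimizing sequences of $\Phi$. As $\Phi$ is invariant under $O(3)$, the limits are radial, and therefore real.

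Let
\[
\Lambda(\omega')=K'-TS'+m\lambda'+\ip{r+g}{g'}+\ip{r+a}{a'} .
\]
The difference $\Phi(\omega')-\frac12\|g'-g\|^2-\frac12\|a'-a\|^2$ equals $\Lambda(\omega')$ up to a constant. Letting $j\to\infty$ and then $t\to0$ in \eqref{uc} shows that this difference is at least $\inf\Phi$, and it tends to $\inf\Phi$ along $\omega_j$. Thus \eqref{identity} holds for all states, with $\Lambda-\inf\Lambda$ in place of $D$.

By Lemma \ref{lem:approx}, $\inf\Lambda$ can be computed over states with $\alpha'\in L^1$. For these, $\Lambda(\omega')=\int\ell_{A,B}(\gamma',\alpha')$. All bounded, compactly supported pairs are allowed, so $\inf\Lambda=\int\ell_*(A,B)$. This number is finite, which forces $A\geq|B|$.

Replacing $\alpha_j$ by $t\alpha_j$ with $0\leq t\leq1$ does not lower the entropy. Hence $\frac12t^2\|a\|^2+tr\ip1a$ is minimal on $[0,1]$ at $t=1$, which is \eqref{asign}. If $r=0$, this gives $a=0$, and then $\Lambda=\int\ell_{A,0}$ for all states.
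\end{proof}

On the set $\{A>|B|\}$ we define $\omega_*=(\gamma_*,\alpha_*)$ by \eqref{star} and \eqref{AB}.

\begin{proposition}\label{prop:conv}
We have $A>|B|$ almost everywhere if $T>0$, and almost everywhere on $\{A>0\}$ if $T=0$. Along a subsequence, $\omega_j\to\omega_*$ almost everywhere on $\{A>|B|\}$, and $(1+p^2)\gamma_*$ is integrable there. On every closed subset of $\{A>|B|\}$, $\gamma_j\to\gamma_*$ in $L^1((1+p^2)dp)$.

If $A>|B|$ everywhere, then $(\omega_*,r)$ is a minimizer, and $\lambda_j$, $K_j$, $S_j$, $L_j$ converge to their values at $\omega_*$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:approx} we may assume $\alpha_j\in L^1$. By \eqref{identity}, the non-negative functions $d_j=\ell_{A,B}(\omega_j)-\ell_*(A,B)$ tend to zero in $L^1$, and almost everywhere along a subsequence. This gives $\omega_j\to\omega_*$ where $A>|B|$, and Fatou's lemma gives the integrability. For $T>0$, the set $\{A=|B|\}$ is null because $\ell_*\in L^1$. For $T=0$, at points with $A=|B|>0$ the convergence $d_j\to0$ forces $\gamma_j\to\infty$. By Fatou's lemma, this happens only on a null set.

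On a closed subset of $\{A>|B|\}$ we have $A-|B|\geq2c(1+p^2)$ for some $c>0$, since $A-p^2$ and $B$ are bounded. There
\[
c(1+p^2)\gamma_j\leq d_j+|\ell_*(A-c(1+p^2),B)|.
\]
The last term is integrable by \eqref{star}, because $B^2/(4A)\leq|\ell_*(A,B)|\in L^1$. Generalized dominated convergence now gives the convergence of $\gamma_j$.

If this closed set is $\R^3$, then $\alpha_j\to\alpha_*$ in $L^1+L^2$ by \eqref{split}. Thus $g=\check\gamma_*$ and $a=\check\alpha_*$, and every term in $\cE$ converges.
\end{proof}

\subsection{The gap at the origin when $r>0$}

The formulas for $A(0)\pm B(0)$ below appear at $T=0$ in \cite{NRS1,Old}.

\begin{lemma}\label{lem:gapr}
If $r>0$, then $a\neq0$ in $L^2(Vdx)$ and $A(0)>|B(0)|$.
\end{lemma}

\begin{proof}
Suppose $a=0$. Then $(\gamma_j,0)$ is also a minimizing sequence for $\Phi$, so $D(\gamma_j,0)\to0$. But $B=r\hV\not\equiv0$, and so
\[
D(\gamma_j,0)\geq\int[\ell_*(A,0)-\ell_*(A,B)]dp>0 .
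\]
Hence $a\neq0$, and \eqref{asign} gives $\ip1a<0$. Since $m=-L$, we find
\[
A(0)+B(0)=2rV_0>0,\qquad A(0)-B(0)=-2\ip1a>0.\qedhere
\]
\end{proof}

\subsection{The gap at positive temperature}

\begin{lemma}\label{lem:gapk}
If $T>0$, then $A(p)>|B(p)|$ for all $p\neq0$.
\end{lemma}

\begin{proof}
Suppose $A+B$ or $A-B$ vanishes at $|p|=k_0>0$. By \eqref{radial} it is at most $C|k-k_0|$ nearby. Then \eqref{lower} shows that $\gamma_*$ is not integrable, contrary to Proposition \ref{prop:conv}.
\end{proof}

\begin{lemma}\label{lem:gap0}
If $T>0$ and $r=0$, then $A(0)>0$.
\end{lemma}

\begin{proof}
Suppose $A(0)=0$. We show that $\gamma_*=(e^{A/T}-1)^{-1}$ both does and does not belong to $L^2$.

\emph{Step 1.} By Lemma \ref{lem:gapk} and Proposition \ref{prop:conv}, mass can be lost only at the origin. Thus $g=\rho_*+\check\gamma_*$ with $\rho_*=\rho-\int\gamma_*\geq0$. Let $(\gamma',0)$ be a state of mass $\rho-t$, where $t\geq0$. Using \eqref{identity}, $\inf\Phi=e+m\rho$ and $m+\ip1g=A(0)=0$, we get
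\begin{equation}\label{move}
0\leq\cE((\gamma',0),t)-e=D(\gamma',0)+\tfrac12\|g'-g\|^2+t\ip1{g'-g}.
\end{equation}
For $\gamma'=\gamma_*$ and $t=\rho_*$ the right side is $-\frac12V_0\rho_*^2$, so $\rho_*=0$. (This is the mechanism by which concentration is excluded in \cite{NRS1}.)

Now let $\chi=\gamma_*(1+\gamma_*)$, $Y=\{\eps'\leq|p|\leq\eps\}$ and $\xi=\chi1_Y/\int_Y\chi$. Insert $\gamma'=\gamma_*-t\xi$ in \eqref{move}, divide by $t^2/2$ and let $t\to0$. The result is
\[
V_0\leq\frac T{\int_Y\chi}+\|1-\check\xi\|^2 .
\]
For small $\eps$, the last term is at most $V_0/2$, whatever the value of $\eps'$. Hence $\chi$ is integrable near the origin, and so $\chi\in L^1(\R^3)$.

\emph{Step 2.} Since $A(k)=k^2+\int Vg\,(\sinc(k|y|)-1)dy$, we have
\begin{equation}\label{Aprime}
|A'(k)|\leq2k+Ck\int V|g|\min(y^2,k^{-2})dy .
\end{equation}
For $R=|x|\geq1$ we write $2\pi^2Rg(x)=\int_0^\infty k\gamma_*\sin(kR)dk$. On $k\geq1/R$ we integrate by parts, using the primitive $(\cos1-\cos kR)/R$. This gives
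\[
2\pi^2R|g(x)|\leq\int_0^{1/R}k\gamma_*\,dk+\frac2R\int_{1/R}^\infty(\gamma_*+k|\gamma_*'|)dk .
\]
By Step 1, $\int k^2\chi\,dk<\infty$. We apply the Cauchy--Schwarz inequality to the terms without a derivative. For the remaining term we use $\gamma_*'=-\chi A'/T$ and \eqref{Aprime}. We obtain
\begin{equation}\label{gdecay}
|g(x)|\leq C|x|^{-3/2}+C|x|^{-2}\int V(y)|g(y)|\min(y^2,x^2)dy\qquad(|x|\geq1).
\end{equation}
Let $\psi_N(x)=\min(|x|,N)^{3/2}$ and $I_N=\int V|g|\psi_N<\infty$. As a function of $|x|$, $\psi_N$ increases while $\psi_N/x^2$ decreases. Hence $\psi_N(x)|x|^{-2}\min(y^2,x^2)\leq\psi_N(y)$, and \eqref{gdecay} gives $\psi_N|g|\leq C(1+I_N)$ with $C$ independent of $N$. For any $R_0$ it follows that
\[
I_N\leq\rho V_0R_0^{3/2}+C(1+I_N)\int_{|y|>R_0}V .
\]
Choosing $R_0$ large shows that $I_N$ is bounded, so $\int V|g||y|^{3/2}<\infty$. Therefore $A(k)\leq Ck^{3/2}$ and $\gamma_*\geq ck^{-3/2}$ for small $k$. This contradicts $\chi\in L^1(\R^3)$.
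\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
By Lemmas \ref{lem:gapr}--\ref{lem:gap0}, $A>|B|$ everywhere, so Proposition \ref{prop:conv} provides a minimizer. Applied to a constant sequence, the same proposition shows that every minimizer is of the form $\omega_*$, and hence radial. If $r=0$, then $B=0$ and $\alpha=0$. If $r>0$, then $\alpha\not\equiv0$ by Lemma \ref{lem:gapr}.
\end{proof}

\begin{corollary}\label{cor:m}
Let $T,\rho>0$ and let $(\omega,r)$ be a canonical minimizer. There is exactly one $m$ for which $\omega$ minimizes $\Phi$. For this $m$ we have $A>|B|$ and $\omega=\omega_*$. If $r>0$, then $m=-L$. If $(\omega,r)$ is a grand canonical minimizer, then $m=V_0\rho-\mu$.
\end{corollary}

\begin{proof}
For any such $m$, Propositions \ref{prop:lin} and \ref{prop:conv} give $A=T\partial_\gamma s(\gamma,\alpha)$ almost everywhere, which determines $m$. For the last claim, compare $\omega$ with $(1-t)\omega+t\omega'$ in $\cF$ at fixed $r$, use convexity, and let $t\to0$.
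\end{proof}

We call $m$ the \emph{multiplier} of the minimizer. Note that $\rho=0$ is never a minimizing density at $T>0$, since $\cF(t\gamma,0,0)<0$ for any $\gamma\not\equiv0$ and small $t>0$.

\section{Existence and non-existence for $T=0$}\label{sec:zero}

\subsection{Existence}

Let $T=0$ and $\rho>0$, and take a minimizing sequence as in Section \ref{sec:pos}. The inequality $r>\lambda$ in the next lemma, and the comparison with states shifted in momentum, are due to Oldenburg \cite{Old} for the potentials he considers.

\begin{lemma}\label{lem:shift}
Under assumption \eqref{V} we have $m>0$, $r>\lambda$, and
\[
A-B\geq(1-\lambda/r)p^2,\qquad A+B\geq(1-\lambda/r)p^2+2r\hV .
\]
In particular $A-B>0$ and $A>0$ everywhere.
\end{lemma}

\begin{proof}
Since $e<0$, we have $rL<0$. Thus $r>0$ and $m=-L>0$. The limit of $\Phi(t\omega_j)$ is minimal on $[0,1]$ at $t=1$, which gives
\[
K+\|g\|^2+\|a\|^2\leq m(r-\lambda).
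\]
As $a\neq0$, it follows that $r>\lambda$.

Next use the states $(\gamma_j(\cdot-q),\pm\alpha_j(\cdot-q))$ in $\Phi$. They have the same mass and the same quadratic terms as $\omega_j$. Averaging over $q=p$ and $q=-p$, we get
\[
0\leq\lambda p^2+r\big(\ip{g\pm a}{\cos(p\cdot x)}+m\big).
\]
By \eqref{AB} these are the two inequalities claimed. Lemma \ref{lem:gapr} covers $p=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}, part 1]
By Proposition \ref{prop:conv} and Lemmas \ref{lem:gapr} and \ref{lem:shift}, it suffices to show that $A+B>0$ for $p\neq0$. If $\hV\geq0$, this is immediate from Lemma \ref{lem:shift}.

Assume instead that $\int|x|V<\infty$. By \eqref{split}, the spherical average of $a_j$ is bounded by
\[
\lambda_j+\frac1{|x|}\int\frac{\sqrt{\gamma_j}}{|p|}dp\leq\lambda_j+\frac{C(\lambda_j+K_j)^{1/2}}{|x|}.
\]
Since $a$ is radial, $|a|\leq C(1+|x|^{-1})$ on the set where $V>0$. Hence $|x|V(2r+g+a)\in L^1$, and $A+B$ is $C^2$ for $k>0$ by \eqref{radial}. If this non-negative function vanished at some $k_0>0$, it would be at most $C(k-k_0)^2$ nearby. Then $\gamma_*+\frac12=A/(2E)\geq c/|k-k_0|$ almost everywhere near $k_0$, which is not integrable.
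\end{proof}

\subsection{A potential without ground states}

Fix $\theta\in(\tau,1)$ and a large integer $N$, depending only on $\theta$. Let
\[
W(k)=\sum_{j\geq0}N^{-j(1+\theta)}\sin(N^jk).
\]

\begin{lemma}\label{lem:W}
Let $0<k_1<k_2$ and $M>0$. There is a constant $C$ with the following property. If $|h''|\leq M$ and $Q=W+h\geq0$ on $[k_1/2,2k_2]$, then $\int_{k_1}^{k_2}Q^{-1/2}dk\leq C$.
\end{lemma}

\begin{proof}
Let $Q_j$ be $h$ plus the terms of $W$ with index at most $j$, and put $b_j=N^{j(1-\theta)}$ and $t_j=2\pi N^{-j-1}$. For $j\geq j_0(M,k_1,N)$ we have $|Q_j''|\leq2b_j$ and $t_j\leq k_1/2$. The sets
\[
Z_j=\{k\in[k_1,k_2]\ |\ Q(k)\leq b_jt_j^2\}
\]
decrease with $j$. Since $Q-Q_j$ has period $t_j$, every $k\in Z_j$ satisfies
\[
Q_j(k\pm t_j)-Q_j(k)=Q(k\pm t_j)-Q(k)\geq-b_jt_j^2 .
\]
By Taylor's formula, $|Q_j'|\leq2b_jt_j$ on $Z_j$. For $j>j_0$ and $k\in Z_j\subset Z_{j-1}$, it follows that
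\[
|\cos(N^jk)|=N^{j\theta}|Q_j'(k)-Q_{j-1}'(k)|\leq4\pi(N^{-1}+N^{\theta-1})\leq\tfrac12 .
\]
On each interval where $|\cos(N^jk)|\leq\frac12$, we have $|Q_j''|\geq\frac{\sqrt3}2b_j-2b_{j-1}\geq\frac12b_j$. Such an interval therefore meets $Z_j$ in a set of diameter at most $8t_j$. An interval of length $8t_{j-1}=16\pi N^{-j}$ meets at most $18$ of these intervals. By induction, $Z_j$ is covered by $C18^j$ intervals of length $8t_j$. Hence
\[
\int_{k_1}^{k_2}Q^{-1/2}dk\leq C+\sum_{j\geq j_0}\frac{|Z_j|}{b_{j+1}^{1/2}t_{j+1}}\leq C+C\sum_{j}\big(18N^{-(1-\theta)/2}\big)^j,
\]
and the series converges for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}, part 2]
Let $\nu_j$ be the uniform probability measure on the sphere $|x|=N^j$, and set
\[
V=(4\pi)^{-3/2}e^{-x^2/4}*\sum_{j\geq0}N^{-j\theta}\nu_j,\qquad\hV(k)=e^{-k^2}W(k)/k .
\]
This potential is smooth and bounded, satisfies \eqref{V}, and has a finite moment of order $\tau$. Also $\hV\in L^1$ and $\hV(3\pi/2)<0$.

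Suppose that $(\gamma,\alpha,r)$ is a canonical minimizer at a large density $\rho$. Constants below do not depend on $\rho$. By Proposition \ref{prop:conv} and Lemma \ref{lem:shift}, $r>\rho/2$ and
\[
u:=\gamma+\alpha+\frac12=\frac12\sqrt{\frac{A-B}{A+B}}\qquad\text{almost everywhere.}
\]
From \eqref{asign} we get $\|g\|+\|a\|\leq C\rho$. Hence $m+|A-p^2|+|B|\leq C\rho$, and $e<0$ gives $K\leq rm\leq C\rho^2$.

\emph{Step 1: $u$ has macroscopic mass in an annulus.} Let $\xi$ be a bounded probability density with compact support in $\{\hV<0\}$. The trial state $\gamma'=\alpha'=t\rho\xi$, with a small fixed $t>0$, shows that $e\leq-c\rho^2$. Since $e\geq-rm$, we obtain
\begin{equation}\label{macro}
c\rho\leq m=\tfrac12\int\hV-\int\hV u .
\end{equation}
We have $(A+B)(0)=2rV_0\geq\rho V_0$ and
\[
|(A+B)(k)-(A+B)(0)|\leq k^2+C\rho\,\|1-\sinc(k|\cdot|)\| .
\]
So there is a fixed $k_1>0$ such that $\hV>0$ and $u\leq C$ for $|p|\leq k_1$. Moreover $0\leq u\leq2\gamma+1$, and $\hV$ decays at infinity. Thus \eqref{macro} gives a fixed $k_2>k_1$ with
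\begin{equation}\label{annulus}
\int_{k_1\leq|p|\leq k_2}u\,dp\geq c'\rho .
\end{equation}

\emph{Step 2: this mass is bounded.} Using $u\leq C$ for $|p|\leq k_1$ and $|\gamma+\alpha|\leq2\gamma+\sqrt\gamma$ elsewhere, we find
\[
|x||g(x)+a(x)|\leq\int\frac{|\gamma+\alpha|}{|p|}dp\leq C\big(\rho+(\rho+K)^{1/2}\big)\leq C\rho .
\]
By \eqref{radial}, the function $A+B-2r\hV=k^2+m+\widehat{V(g+a)}$ has $C^2$ norm at most $C\rho$ on $[k_1/2,2k_2]$. Therefore $Q=ke^{k^2}(A+B)/(2r)$ satisfies the hypotheses of Lemma \ref{lem:W}, with $M$ independent of $\rho$. On the annulus $u\leq CQ^{-1/2}$, so the left side of \eqref{annulus} is bounded. This is a contradiction for large $\rho$.

The grand canonical statement follows because the minimizing densities tend to infinity with $\mu$.
\end{proof}

\section{Phase transition and the phase diagram}\label{sec:diagram}

From now on $T>0$.

\begin{lemma}[Monotonicity]\label{lem:mono}
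Let $(\omega_1,r_1)$ and $(\omega_2,r_2)$ be canonical minimizers at the same temperature and at densities $\rho_1<\rho_2$. If $r_1>0$, then $r_2>r_1$.
\end{lemma}

\begin{proof}
For $\rho\geq\lambda_1$, the affine function
\[
e_1(\rho)=\cE(\omega_1,\rho-\lambda_1)=e(T,\rho_1)+L_1(\rho-\rho_1)
\]
is an upper bound for $e(T,\rho)$. Suppose $r_2\leq r_1$. Then $\lambda_2>\lambda_1$, and so $\omega_1\neq\omega_2$.

If $r_2<r_1$, put $\rho'=\lambda_1+r_2<\rho_1$ and write $\rho_1=(1-t)\rho'+t\rho_2$ with $0<t<1$. Strict convexity gives the contradiction
\[
e(T,\rho_1)\leq\cE((1-t)\omega_1+t\omega_2,r_2)<(1-t)e_1(\rho')+te_1(\rho_2)=e(T,\rho_1).
\]
If $r_2=r_1$, we use that $\omega_1$ is the unique minimizer of $\cE(\omega',r_1)-L_1\lambda'$. This gives $e(T,\rho_2)=\cE(\omega_2,r_1)>e_1(\rho_2)$, again a contradiction.
\end{proof}

\begin{lemma}[Both phases are closed]\label{lem:closed}
Let $(\omega_j,r_j)$ be canonical minimizers at $(T_j,\rho_j)\to(T,\rho)\in(0,\infty)^2$. A subsequence converges to a minimizer $(\omega,r)$ at $(T,\rho)$, with $S_j\to S$. If all $r_j>0$, then $r>0$.
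\end{lemma}

\begin{proof}
The sequence is minimizing at $(T,\rho)$, so Section \ref{sec:pos} gives the convergence. If $r_j>0$, then $\omega_j$ minimizes $\cE(\omega',r_j)-L_j\lambda'$ at temperature $T_j$. In the limit, $\omega$ minimizes $\cE(\omega',r)-L\lambda'$, so its multiplier is $m=-L$. If $r=0$, this would give $A(0)=m+L=0$, contrary to Corollary \ref{cor:m}.
\end{proof}

\begin{lemma}[Coexistence]\label{lem:coex}
Let $(\omega,r)$ with $r>0$ and $(\omega_\n,0)$ minimize the same problem, canonical or grand canonical. Let $m,m_\n$ be their multipliers and $\rho,\rho_\n$ their densities. Put $\delta=m-m_\n$, and let $D=D(\omega)$ be computed with the functions $A_\n$ and $B_\n=0$ of $\omega_\n$. Then
\begin{equation}\label{coex}
0<D+\tfrac12\|g-g_\n\|^2+\tfrac12\|a\|^2\leq\delta r .
\end{equation}
\end{lemma}

\begin{proof}
Denote the middle expression by $\Theta$. It is positive because $a\neq0$. We have $\cE(\omega,r)=\cE(\omega,0)-mr$, so \eqref{identity} for $\omega_\n$ gives
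\[
\cE(\omega,r)-\cE(\omega_\n,0)=\Theta-\delta r-m_\n(\rho-\rho_\n).
\]
In the canonical case this reads $\Theta=\delta r$. In the grand canonical case $m_\n=V_0\rho_\n-\mu$, and equality of the two free energies reads $\Theta+\frac12V_0(\rho-\rho_\n)^2=\delta r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diagram}]
\emph{Step 1: the canonical problem.} Let $\rc(T)$ be the infimum of the densities at which a condensed minimizer exists. For such a minimizer, \eqref{asign} gives $\|a\|\leq r\|1\|$. Hence $|m|\leq V_0\rho$ and $A\leq p^2+2V_0\rho$, and \eqref{lower} yields
\[
\rho\geq\int\big(e^{(p^2+2V_0\rho)/T}-1\big)^{-1}dp .
\]
This shows that $\rc(T)>0$ and that $\rc(T)\to\infty$ as $T\to\infty$. If a normal minimizer exists, then $-CT^{5/2}\leq e(T,\rho)\leq e(0,\rho)$. By Lemma \ref{lem:e}, this shows that $\rc(T)<\infty$ and that $\rc(T)\to0$ as $T\to0$.

Lemma \ref{lem:mono} now gives the claims for $\rho\neq\rc(T)$, as well as the monotonicity of $\rho_0$. Normal minimizers are unique by strict convexity. By Lemma \ref{lem:closed}, both phases occur at $\rc(T)$. The same lemma shows that the sets $\{\rho\leq\rc(T)\}$ and $\{\rho\geq\rc(T)\}$ are closed in $(0,\infty)^2$, so $\rc$ is continuous.

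\emph{Step 2: the grand canonical problem.} The density $\rc(T)$ is not a minimizing density for any $\mu$. Otherwise the normal and condensed minimizers at $\rc(T)$ would both have multiplier $V_0\rc(T)-\mu$, whereas $\delta>0$ by \eqref{coex}. Similarly, uniqueness of the multiplier shows that different values of $\mu$ have different minimizing densities. The minimizing densities are thus strictly increasing in $\mu$.

For a condensed grand canonical minimizer, $\mu=V_0\rho+L=\ip1{\lambda+g}+\ip1{r+a}$. Since $\gamma$ is radial, $g\geq-\lambda/4$. With \eqref{asign} we get
\begin{equation}\label{mucond}
\mu\geq\tfrac34V_0\lambda+\|r+a\|^2/r>0 .
\end{equation}
For a normal one, $A(0)>0$ gives
\begin{equation}\label{munorm}
\mu=V_0\rho-m<V_0\rho+\ip1g\leq2V_0\rho .
\end{equation}
It follows that there is a finite $\mc(T)$ such that all minimizing densities lie below $\rc(T)$ for $\mu<\mc(T)$, and above it for $\mu>\mc(T)$. Limits of minimizing densities are minimizing, so both cases occur at $\mc(T)$. For the same reason, and because $\rc$ is continuous, the sets $\{\mu\leq\mc(T)\}$ and $\{\mu\geq\mc(T)\}$ are closed. Hence $\mc$ is continuous.

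By \eqref{mucond} and \eqref{munorm}, $0<\mc(T)<2V_0\rc(T)$, so $\mc(T)\to0$ as $T\to0$. Finally, \eqref{mucond} and \eqref{rbound} bound the density of a condensed minimizer in terms of $\mu$ alone. Since $\rc(T)\to\infty$, also $\mc(T)\to\infty$ as $T\to\infty$.
\end{proof}

\section{Uniqueness of the critical temperature}\label{sec:Tc}

\subsection{Reduction to an entropy inequality}

\begin{lemma}\label{lem:reduce}
Suppose that, for every $T$ in an interval, each condensed minimizer at $\rc(T)$ has strictly smaller entropy than the normal one. Then $\rc$ is strictly increasing on that interval. The same holds for $\mc$.
\end{lemma}

\begin{proof}
Fix $T$ and $\rho=\rc(T)$. The entropy of minimizers at this density is non-decreasing in the temperature, as one sees by using each of two minimizers as a trial state for the other. If there were condensed minimizers at temperatures $T_j\downarrow T$, Lemma \ref{lem:closed} would produce a condensed minimizer at $T$ with $S\geq S_\n$. Normal minimizers at temperatures $T_j\uparrow T$ are excluded in the same way. Hence $\rc(T')<\rc(T)<\rc(T'')$ whenever $T'<T<T''$ are close enough to $T$, which proves the claim. The argument for $\mc$ is identical, after passing to a convergent subsequence of minimizing densities.
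\end{proof}

Rescaling momenta by $\sqrt T$ maps the problem at temperature $T$ to the problem at temperature $1$ with the potential $T^{-1}V(x/\sqrt T)$. It thus suffices to consider $T=1$.

\begin{proposition}\label{prop:entropy}
Let $T=1$, and put $\eps=V_0$ and $G=\int V(x)(1+|x|)^{-1}dx$. There is a universal constant $c_0>0$ such that, in the situation of Lemma \ref{lem:coex}, $S<S_\n$ under either of the following conditions:
\begin{itemize}
\item[(I)] $\eps^{3/2}\leq c_0G$;
\item[(II)] $\hV\geq0$, $v:=\int\hV\,dp\leq c_0$, and $V\geq v/2$ for $|x|\leq v^{-1/7}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:Tc}]
Consider $\kappa V$ with $0<\kappa\leq1$ at temperature $T$. After rescaling, $\eps=\kappa\sqrt T\,V_0$ and $G\geq c\kappa\sqrt T/(1+\sqrt T)$. Hence
\[
\eps^{3/2}/G\leq C\kappa^{1/2}T^{1/4}(1+\sqrt T).
\]
So (I) holds for $\kappa=1$ and small $T$. If $\kappa$ is small, it holds for all $T\leq c\kappa^{-2/3}$.

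If $0\leq\hV\in L^1$, then $V$ is continuous, and $V\geq V(0)/2$ on some ball $|x|\leq R_V$. After rescaling, $v=\kappa V(0)/T$ and the ball has radius $R_V\sqrt T$. So (II) holds for $T\geq C\kappa^{-2/5}$. For small $\kappa$ the two ranges cover $(0,\infty)$, and Lemma \ref{lem:reduce} applies.

The statements on the critical temperature follow from the continuity, positivity and limits of $\rc$ and $\mc$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:entropy}}

All constants in this subsection are universal, and $c_0$ is taken small enough at each step. Since $G\leq\eps$, condition (I) implies $\eps\leq c_0^2$. Under (II) we have $V\leq v$. We write $\Delta g=g-g_\n$ and $M(R)=\int_{|x|\leq R}V$.

By \eqref{star}, $S=\int\sigma(E)dp$ and $S_\n=\int\sigma(A_\n)dp$, where $\sigma(E)=s((e^E-1)^{-1},0)$. The function
\[
\eta(E)=-\sigma'(E)=\frac E{4\sinh^2(E/2)}
\]
is decreasing, and satisfies $\eta\leq1/E$ and $|\eta'|\leq(1+1/E)\eta$.

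\medskip\noindent\emph{Step 1: $\rho_\n\leq C$.} We may assume $\rho_\n\geq\int(e^{p^2}-1)^{-1}dp$. Let $f_0=\int\ln(1-e^{-p^2})dp$ and $D_0=K_\n-S_\n-f_0\geq0$. As a trial state at density $\rho_\n$, take $\gamma^b=(e^{p^2+b^2}-1)^{-1}$ and $\alpha=0$, and put the remaining mass in the condensate. For this state $K-S\leq f_0+Cb^3$, and
\[
0\leq g^b(x)=\sum_{l\geq1}(4\pi l)^{-3/2}e^{-lb^2-x^2/(4l)}\leq\frac C{1+|x|}.
\]
Hence $D_0+\frac12\|g_\n\|^2\leq Cb^3+\rho_\n\ip1{g^b}$. In case (I) we take $b=0$. In case (II) we take $b=v^{1/5}$ and use $\ip1{g^b}\leq v\gamma^b(0)\leq v/b^2$. This gives
\begin{equation}\label{theta}
D_0+\tfrac12\|g_\n\|^2\leq\theta\rho_\n,\qquad\theta=CG\ \text{ in case (I)},\qquad\theta=Cv^{3/5}\ \text{ in case (II)}.
\end{equation}
There is an $R\geq1$ with $R^2\theta\leq\frac1{16}$ and $\theta\leq CM(R)$. In case (I), take $R=(16\theta)^{-1/2}$, so that $M(R)\geq G-\eps/R\geq G/2$. In case (II), take $R=v^{-1/7}$, so that $M(R)\geq cv^{4/7}$.

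Let $q=\frac12\min(p^2,R^{-2})$. Applying \eqref{star} with $p^2-q$ in place of $A$ and with $B=0$, we get
\[
\int q\gamma_\n\leq D_0+\int\frac q{e^{p^2/2}-1}dp\leq D_0+CR^{-2}.
\]
For $|x|\leq R$ we have $1-\cos(p\cdot x)\leq4R^2q$, and thus $g_\n(x)\geq\frac34\rho_\n-C$. So either $\rho_\n\leq4C$, or $g_\n\geq\rho_\n/2$ on this ball. In the second case \eqref{theta} gives $\rho_\n\leq8\theta/M(R)\leq C$.

\medskip\noindent\emph{Step 2: we may assume $\rho\leq C$.} Only the grand canonical case needs an argument. By \eqref{munorm}, $\mu\leq C\eps$. Then \eqref{mucond} gives $\lambda\leq C$ and $|B|\leq\|1\|\|r+a\|\leq C\eps\sqrt r$. Since $\hV\geq-\eps/4$ and $\mu>0$,
\[
A\geq p^2+\tfrac34\eps r-C\eps,\qquad A_\n\leq p^2+C\eps .
\]
If $r$ exceeds a universal constant, then $E\geq A-|B|>A_\n$ everywhere, and $S<S_\n$ follows.

\medskip\noindent\emph{Step 3: two consequences of \eqref{coex}.} Let $d$ be the integrand of $D$, and let $\phi(y)=(y(1+y))^{-1/2}$. We have $\partial_y^2s(y,0)=-\phi^2$ and $0\leq\partial_ys(y,0)\leq\phi$. Since $s(\gamma,\alpha)\leq s(\gamma,0)$,
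\[
d\geq\int_{\gamma_\n}^\gamma(\gamma-y)\phi(y)^2dy .
\]
The function $\phi$ is decreasing. So the right side is at least $\frac12(\int_{\gamma_\n}^\gamma\phi)^2$ if $\gamma\geq\gamma_\n$, and at least $\frac12(\gamma-\gamma_\n)^2\phi(\gamma_\n)^2$ otherwise. In particular $\sigma(E)-\sigma(A_\n)\leq\sqrt{2d}$. With $\chi=\gamma_\n(1+\gamma_\n)$, and $|Z|=\int_Zdp$ for a set $Z$, we conclude that
\begin{equation}\label{small}
\int_Z[\sigma(E)-\sigma(A_\n)]dp\leq\sqrt{2\delta r|Z|},\qquad\int\frac{(\gamma_\n-\gamma)_+^2}\chi dp\leq2\delta r .
\end{equation}

\medskip\noindent\emph{Step 4: case (I).} We have $-\eps\rho_\n<m_\n<m\leq\eps\rho$. Hence $|A-p^2|$, $|A_\n-p^2|$ and $|B|$ are all at most $C\eps$. Put $\delta'=\delta+\eps r$. By \eqref{coex} and \eqref{asign},
\[
A-A_\n=\delta+\widehat{V(r+\Delta g)},\qquad|A-A_\n|+|B|\leq C\delta'.
\]
Let $p_0$ be a large constant times $\sqrt\eps$, and let $w(p)=\eta(p^2)$. For $|p|>p_0$ we have $\sigma(A_\n)-\sigma(E)=\eta(\zeta)(E-A_\n)$ for some $\zeta$ between $A_\n$ and $E$. There
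\[
|\eta(\zeta)-w|\leq C\eps(1+p^{-2})w,\qquad0\leq A-E\leq B^2/A\leq C\eps\delta'/p^2 .
\]
For $|p|\leq p_0$ we use \eqref{small} and $\int_{|p|\leq p_0}w\leq Cp_0$. Altogether,
\begin{equation}\label{caseI}
S_\n-S\geq\int w(A-A_\n)dp-C\sqrt\eps\,\delta'-C\eps^{3/4}\sqrt{\delta r}.
\end{equation}

The point is now that $\check w$ is positive. Indeed, the function
\[
\varphi(k)=kw(k)=\frac1k\Big(\frac{k^2/2}{\sinh(k^2/2)}\Big)^2
\]
is decreasing, with $-\varphi'\geq ck^{-2}$ on $(0,1]$. Therefore
\[
\check w(0)\geq\check w(x)=\frac1{2\pi^2x^2}\int_0^\infty(1-\cos k|x|)(-\varphi'(k))dk\geq\frac c{1+|x|}.
\]
We combine this with the pointwise inequality $r+\Delta g\geq r/4-(\Delta g)^2/(3r)$ and with $\|\Delta g\|^2\leq2\delta r$. The result is
\[
\int w(A-A_\n)dp=\delta\check w(0)+\ip{r+\Delta g}{\check w}\geq\tfrac13\delta\check w(0)+crG\geq c(\delta+rG).
\]
By (I), the two error terms in \eqref{caseI} are at most $C\sqrt{c_0}\,(\delta+rG)$. Hence $S<S_\n$.

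\medskip\noindent\emph{Step 5: case (II).} Let $b=v^{1/5}$ and $R=v^{-1/7}$. Since $\gamma+\alpha\geq-\frac12$, we have $m=-\int\hV(\gamma+\alpha)\leq v/2$. Next, $A_\n=p^2+m_\n+\hV*\gamma_\n$ is positive, and $\int\hV*\gamma_\n=v\rho_\n$. Averaging over $|p|\leq b$ gives $-m_\n\leq Cb^2$. Thus $\delta\leq Cb^2$, and $A_\n\geq p^2/2$ for $|p|\geq p_0$, where $p_0$ is now a large constant times $b$.

We claim that
\begin{equation}\label{J}
\int p^4\chi\,dp\leq C .
\end{equation}
The shifted state $(\gamma_\n(\cdot-q),0)$ raises $\Phi$ by $\rho_\n q^2$. So by \eqref{identity}, its value of $D$ is at most $\rho_\n q^2$. Letting $q\to0$ along the coordinate axes and using Fatou's lemma, we get $\int|\nabla\gamma_\n|^2/\chi\leq6\rho_\n$. For $k\leq1$, the Cauchy--Schwarz inequality then gives
\[
k^2\sqrt{\gamma_\n(k)}\leq\int_0^1\Big(2t\sqrt{\gamma_\n}+\frac{t|\gamma_\n'|}{2\sqrt\chi}\,t\sqrt{1+\gamma_\n}\Big)dt\leq C .
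\]
Hence $p^4\chi\leq C(1+\gamma_\n)$ for $|p|\leq1$. Since $A_\n\geq p^2/2$ for $|p|\geq1$, the claim follows.

We next bound $r$ in terms of $\delta$. For $|x|\leq R$, \eqref{small} and \eqref{J} give
\[
r-(\rho-\rho_\n)=-\Delta g(x)+\int(\gamma_\n-\gamma)(1-\cos p\cdot x)dp\leq|\Delta g(x)|+CR^2\sqrt{\delta r}.
\]
Average this over $|x|\leq R$ with the weight $V$, and use $M(R)\geq cv^{4/7}$ and \eqref{coex}. We get $r-(\rho-\rho_\n)\leq Cv^{-2/7}\sqrt{\delta r}$. If $\rho-\rho_\n\leq r/2$, this means $r\leq Cv^{-4/7}\delta$. Otherwise we are in the grand canonical case, and $\delta=V_0(\rho-\rho_\n)\geq M(R)r/2$ gives the same bound. Thus
\begin{equation}\label{rdelta}
\sqrt{\delta r}\leq Cv^{-2/7}\delta .
\end{equation}

Finally, let $h=|\widehat{V\Delta g}|+|\widehat{Va}|$. By Plancherel's formula and \eqref{coex}, $\int h^2\leq4v\delta r$. Because $\hV\geq0$,
\[
E\geq A-|B|\geq A_\n+\delta-h .
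\]
The set $Z=\{|p|\leq p_0\}\cup\{h>p^2/4\}$ has $|Z|\leq Cb^3+Cv\delta r/b^4\leq Cb^3$. Outside $Z$ we have $A_\n+\delta-h\geq p^2/4$, and so
\[
\sigma(E)-\sigma(A_\n)\leq-\delta\,\eta(A_\n+\delta)+\eta(p^2/4)h .
\]
The set $\{|p|\leq1,\ \hV*\gamma_\n\leq1\}\setminus Z$ has measure at least $c$, and $A_\n+\delta\leq3$ on it. Also $\int_{|p|>p_0}\eta(p^2/4)^2dp\leq C/b$. Using \eqref{small} on $Z$, and then \eqref{rdelta}, we arrive at
\[
S-S_\n\leq-c\delta+C\big(b^{3/2}+\sqrt{v/b}\big)\sqrt{\delta r}\leq\big(-c+Cv^{1/70}+Cv^{4/35}\big)\delta<0 .
\]
This completes the proof of Proposition \ref{prop:entropy}.\qed

\end{document}
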